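\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lin}{\delta_{\text{\rm lin-rem}}}
\newcommand{\eps}{\varepsilon}

\title{Linear Removal Thresholds Beyond Chromatic Number Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear removal threshold of a graph $H$ is the minimum degree density above which the removal lemma for $H$ has linear bounds. Gishboliner, Jin and Sudakov determined it for $3$-chromatic graphs, where it takes three values. We treat every chromatic number $r$. We show that the threshold is $\frac{3r-8}{3r-5}$, or is $\frac{r-2}{r-1}$, or lies in the interval $[\frac{2r-5}{2r-3},\frac{19r-47}{19r-28}]$, and we characterize the graphs in each case. For every $r\ge4$, both ends of the interval are attained, and so are infinitely many explicit values inside it. This answers a question of Fox and Wigderson and shows that the threshold is not monotone. We also give an exact variational formula for the threshold of every non-bipartite graph.
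\end{abstract}

\section{Introduction}

By the graph removal lemma, which goes back to Ruzsa and Szemer\'edi \cite{RS}, having $\eps n^2$ edge-disjoint copies of a fixed graph $H$ forces an $n$-vertex graph to have $\delta n^{v(H)}$ copies of $H$, where $\delta>0$ does not depend on $n$. The best general upper bound on $1/\delta$ is of tower type \cite{Fox}, and no polynomial bound holds when $H$ is non-bipartite \cite{Alon}. Fox and Wigderson \cite{FW} discovered that a minimum degree assumption can make the dependence linear. Write $\delta(\eps,H;\gamma)$ for the largest $\delta\in[0,1]$ for which the removal lemma holds for all $n$ and all $n$-vertex graphs of minimum degree at least $\gamma n$.

\begin{definition}[\cite{FW}]
The {\em linear removal threshold} $\lin(H)$ is the infimum of those $\gamma$ for which some $\mu>0$ satisfies $\delta(\eps,H;\gamma)\ge\mu\eps$ for all $\eps\in(0,1)$.
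\end{definition}

Fox and Wigderson proved that $\lin(K_r)=\frac{2r-5}{2r-3}$, and asked whether $\lin$ takes only finitely many values on graphs of a given chromatic number. Gishboliner, Jin and Sudakov \cite{GJS} determined $\lin(H)$ for all $3$-chromatic $H$; the values are $\frac14,\frac13,\frac12$. For $\chi(H)=r\ge4$, they proved that $\frac{3r-8}{3r-5}\le\lin(H)\le\frac{r-2}{r-1}$, with equality on the right if $H$ has no {\em critical} edge, that is, no edge whose deletion lowers the chromatic number. The case $r\ge4$ is posed as an open problem in the recent survey of Huang and Liu \cite[Problem 5.6]{HL}.

Our first result extends the theorem of \cite{GJS} to all $r$. Call an edge $xy$ of an $r$-chromatic graph $H$ {\em strongly critical} if $H-xy$ has a proper $(r-1)$-coloring in which at most $r-3$ colors appear on the common neighbors of $x$ and $y$. We write $H\to F$ if there is a homomorphism from $H$ to $F$, and $F+F'$ for the join of $F$ and $F'$.

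\begin{theorem}\label{thm:main}
Let $H$ be a graph with $\chi(H)=r\ge3$.
\begin{enumerate}
\item[(i)] If $H$ has no critical edge, then $\lin(H)=\frac{r-2}{r-1}$.
\item[(ii)] If $H$ has a strongly critical edge, then $\lin(H)=\frac{3r-8}{3r-5}$.
\item[(iii)] If $H$ has a critical edge but no strongly critical edge, then
\[
\frac{2r-5}{2r-3}\le\lin(H)\le\frac{19r-47}{19r-28}.
\]
Equality holds on the left if $H\to K_{r-3}+C_5$. It also holds if there is no triangle-free $T$ with $H\to K_{r-3}+T$, and in particular if $H$ contains $K_r$.
\end{enumerate}
\end{theorem}

Item (i) and the lower bound in (ii) are from \cite{GJS}. Item (ii) applies whenever some critical edge lies in at most $r-3$ triangles. For example, the Gr\"otzsch graph and all odd wheels other than $K_4$ have threshold $\frac47$. A critical edge lies in every copy of $K_r$, so a graph containing $K_r$ has no strongly critical edge. Hence for $r=3$ we recover the classification in \cite{GJS}.

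The interval in (iii) has length $\frac1{(2r-3)(19r-28)}$, which is at most $\frac1{240}$ for $r\ge4$. One might therefore expect that only its left end occurs, as is the case for $r=3$. This is false. Put
\[
f_r(\kappa)=1-\frac{2\kappa-1}{(2r-3)\kappa-(r-2)}\quad(\kappa\ge1),
\qquad
\kappa_k=k+3+\frac4{k-3}\quad(k\ge5).
\]
The sequence $\kappa_k$ increases strictly from $\kappa_5=10$. The function $f_r$ decreases strictly to $\frac{2r-5}{2r-3}$, and $f_r(10)=\frac{19r-47}{19r-28}$.

\begin{theorem}\label{thm:infinite}
For all $r\ge4$ and $k\ge5$ there is an $r$-chromatic graph $H_{r,k}$ with a critical edge such that $\lin(H_{r,k})=f_r(\kappa_k)$.
\end{theorem}

For $r=4$ these values are $\frac{29}{48},\frac{90}{149},\frac{32}{53},\dots$, tending to $\frac35$. Thus for every $r\ge4$, both bounds in Theorem~\ref{thm:main}(iii) are optimal, and the question of Fox and Wigderson has a negative answer.

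It was asked in \cite{GJS} whether $\lin$ is monotone under taking subgraphs. It is not, even for induced subgraphs. Indeed, add to $H_{r,k}$ a set of $r-2$ new vertices forming a $K_r$ with a critical edge. This edge stays critical, so the threshold drops to $\frac{2r-5}{2r-3}$.

In these respects $\lin$ differs from the chromatic threshold, which is monotone and takes three values for each $r$ \cite{ABGKM}. It is closer to the homomorphism threshold, for which an infinite spectrum and non-monotonicity were recently established by Gishboliner, Huang and Liu \cite{GHL}.

Both theorems rest on a formula for $\lin(H)$ in which $\eps$ and $n$ no longer appear. A {\em weighted graph} is a finite graph $F$ with weights $w:V(F)\to[0,\infty)$, not all zero. A vertex is {\em null} if its weight is zero, and {\em positive} otherwise. Let
\[
d(F)=\min_{v\in V(F)}\frac{w(N(v))}{w(V(F))},
\]
where the minimum includes the null vertices. A homomorphism $H\to F$ is {\em heavy} if the set of vertices that it sends to null vertices is empty, a single vertex, or a pair of adjacent vertices. We call $F$ an {\em $H$-obstruction} if $H\to F$ but no homomorphism $H\to F$ is heavy.

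\begin{theorem}\label{thm:formula}
For every non-bipartite graph $H$,
\[
\lin(H)=\sup\{d(F):F\text{ is an $H$-obstruction}\}.
\]
Moreover, $\delta(\eps,H;\gamma)=O_{H,\gamma}(\eps^{3/2})$ for every $\gamma<\lin(H)$.
\end{theorem}

Section~\ref{sec:prelim} collects notation and known results, and Section~\ref{sec:lower} contains all the constructions. Theorem~\ref{thm:formula} is proved in Section~\ref{sec:formula}. The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:infinite} are proved in Sections~\ref{sec:strong} and~\ref{sec:critical}. We end with some open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $h=v(H)$, $r=\chi(H)\ge3$ and $s=r-3$. Copies of $H$ are labeled. We identify a vertex set with the subgraph it induces. We write $N(S)$ for the {\em common} neighborhood of a set $S$, so that $N(\emptyset)$ is the whole vertex set. A vertex {\em misses} all vertices not adjacent to it, including itself. In a weighted graph, $X^+$ denotes the set of positive vertices of $X$, and a subgraph is {\em positive} if all its vertices are. We will often use two simple observations.
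\begin{itemize}
\item If $F$ is an $H$-obstruction then $H\not\to F^+$, and hence $F\not\to F^+$.
\item If every vertex misses weight at most $\rho$ and $w(X)>(j-1)\rho$, then $X^+$ contains a $j$-clique, and every smaller clique in $X^+$ extends to one. This follows by choosing vertices greedily.
\end{itemize}

We need the following structural results.

\begin{theorem}\label{thm:known}
Let $F$ be a weighted graph.
\begin{enumerate}
\item[(a)] {\rm (Andr\'asfai, Erd\H{o}s and S\'os \cite{AES})} If $a\ge2$, $F$ is $K_{a+1}$-free and $d(F)>1-\frac3{3a-1}$, then $F$ is $a$-colorable.
\item[(b)] {\rm (H\"aggkvist and Jin \cite{HJ})} If $F$ is $\{C_3,C_5\}$-free and $d(F)>\frac14$, then $F\to C_7$.
\item[(c)] {\rm (Illingworth \cite{Ill1}; see also \cite[Section 1.2]{Ill2})} If $a\ge1$, $N(Q)$ is bipartite for every $a$-clique $Q$, and $d(F)>1-\frac3{3a+4}$, then $F$ is $(a+2)$-colorable.
\item[(d)] {\rm (Goddard and Lyle \cite{GL})} If $F$ is $K_r$-free and $d(F)>\frac{2r-5}{2r-3}$, then $F\to K_{r-3}+T$ for some triangle-free $T$.
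\item[(e)] {\rm (Brandt and Thomass\'e \cite{BT}; see also \cite{LPR2})} If $F$ is triangle-free and $d(F)>\frac13$, then $F$ has a vertex-surjective homomorphism to an Andr\'asfai graph or a Vega graph.
\end{enumerate}
\end{theorem}

These results are usually stated for unweighted graphs. To get the versions above, apply them to the blow-up of $F$ with parts of size $\lceil w(v)N\rceil+1$, for $N$ large. The usual form of (e) says that a maximal triangle-free graph with minimum degree above $n/3$ is a blow-up of an Andr\'asfai or Vega graph. So in this case we first extend $F$ to a maximal triangle-free graph, and use that Andr\'asfai and Vega graphs have no twins.

The {\em Andr\'asfai graph} $\Gamma_k$ has vertex set $\mathbb Z_{3k-1}$, with $i$ adjacent to $i+1,i+4,\dots,i+3k-2$. It is triangle-free, and $\Gamma_1=K_2$, $\Gamma_2=C_5$. Edges not of the form $\{i,i+1\}$ are called {\em chords}. For $k\ge2$, each vertex lies on $k-2$ chords.

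\begin{lemma}\label{lem:and}
Let $k\ge2$.
\begin{enumerate}
\item[(a)] In $\Gamma_k$, the sets $N(i-1),N(i),N(i+1)$ cover $i$ twice and every other vertex once.
\item[(b)] Every homomorphism from $\Gamma_k$ to a triangle-free graph is injective.
\end{enumerate}
In particular, $\chi(\Gamma_k)=3$.
\end{lemma}
\begin{proof}
For $i=0$ the three sets are $\{0,3,\dots,3k-3\}$, $\{1,4,\dots,3k-2\}$ and $\{2,5,\dots,3k-1\}$, which gives (a). The sums of three elements of $N(0)$ are the numbers $3j$ with $1\le j\le3k-2$, and these are all the nonzero residues. So any two distinct vertices are joined by a walk of length $3$, which gives (b).
\end{proof}

We will not need the definition of Vega graphs, only the following fact \cite[Section 4]{LPR1}. They are indexed by $i\ge2$ and $\mu,\nu\in\{0,1\}$. The corresponding graph has $3i+7-\mu-\nu$ vertices, and it has a $D$-regular blow-up on $3D-1$ vertices, where $D=9i-6-\mu-\nu$.

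\begin{lemma}\label{lem:vega}
If a weighted graph $T$ has a vertex-surjective homomorphism to a Vega graph $A$, then $d(T)\le\frac D{3D-1}$ for some $D\ge v(A)-1\ge10$.
\end{lemma}
\begin{proof}
Take $D$ as above. For each vertex of the regular blow-up, pick a vertex of $T$ lying over the same vertex of $A$. Every vertex of $T$ is adjacent to at most $D$ of the $3D-1$ picked vertices, counted with multiplicity. Now sum the weights of their neighborhoods.
\end{proof}

An {\em independent transversal} of disjoint vertex sets $V_i$, $i\in S$, is an independent set consisting of one vertex from each $V_i$. The next lemma is a form of Haxell's theorem \cite{Hax,HS}. We include the standard proof, because we need the tree that it produces.

\begin{lemma}\label{lem:haxell}
Suppose that disjoint, possibly empty, vertex sets $V_i$, $i\in S$, of a graph have no independent transversal. Then there are a nonempty $J\subseteq S$, a tree on $J$, and for each edge $ij$ of this tree an edge between $V_i$ and $V_j$, such that every vertex of $\bigcup_{i\in J}V_i$ is adjacent to an end of one of these $|J|-1$ edges.
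\end{lemma}
\begin{proof}
We may assume that $S$ is minimal. Fix $i_0\in S$. Consider an independent transversal $Y$ of the sets other than $V_{i_0}$, together with vertices $z_1,\dots,z_p$, where $p\ge0$. Put $Y_j=N(z_j)\cap Y$. We require that
\begin{itemize}
\item each $z_j$ lies in $V_{i_0}$ or in a set $V_i$ that meets $Y_1\cup\dots\cup Y_{j-1}$;
\item $z_j$ has no neighbor in $\{z_1,\dots,z_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1}$;
\item $Y_j\ne\emptyset$ for $j<p$.
\end{itemize}
The sets $Y_j$ are disjoint, so there are finitely many choices. Take one for which $(|Y_1|,\dots,|Y_p|,\infty)$ is lexicographically smallest.

Suppose that $p\ge1$ and $Y_p=\emptyset$. Then $z_p\notin V_{i_0}$, as otherwise $Y\cup\{z_p\}$ is an independent transversal. So $z_p$ lies in the same set as some $y\in Y_j$ with $j<p$. Replacing $y$ by $z_p$ in $Y$ and keeping only $z_1,\dots,z_j$ gives a smaller choice, a contradiction. Hence all $Y_j$ are nonempty, and by minimality no vertex $z_{p+1}$ can be appended. The edges $z_jy$ with $y\in Y_j$ are as required, where $J$ consists of $i_0$ and the indices of the sets that meet $\bigcup_jY_j$.
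\end{proof}

\section{Lower bounds}\label{sec:lower}

We first show that an obstruction rules out linear bounds.

\begin{lemma}\label{lem:blowup}
If $F$ is an $H$-obstruction and $\gamma<d(F)$, then $\delta(\eps,H;\gamma)=O(\eps^{3/2})$. In particular, $\lin(H)\ge d(F)$.
\end{lemma}
\begin{proof}
Let the total weight be $1$. Delete edges between null vertices for as long as $H\to F$ remains true. Then $F$ is still an obstruction and $d(F)$ is unchanged. Moreover, every homomorphism $H\to F$ now uses every edge between null vertices.

Let $t>0$ be small and $N$ large. Form a blow-up $G$ of $F$ as follows. A positive vertex $v$ becomes $\lceil w(v)N\rceil$ vertices, a null vertex with a null neighbor becomes $\lceil tN\rceil$ vertices, and any other null vertex becomes $\lceil t^2N\rceil$ vertices. Then $G$ has $n=(1+O(t))N$ vertices and minimum degree at least $d(F)N\ge\gamma n$. Each edge of $F$ becomes $\Omega(t^2n^2)$ edges.

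Fix a homomorphism $H\to F$ and lift it to a uniformly random copy of $H$ in $G$. A given edge of $G$ lies in this copy with probability $O(t^{-2}n^{-2})$. The copy always shares an edge with a fixed maximal family of edge-disjoint copies of $H$, so that family has $\Omega(t^2n^2)$ members.

Now let $\phi:H\to F$ be any homomorphism. Suppose it sends $a$ vertices to null vertices of the first kind and $b$ vertices to null vertices of the second kind. Then it lifts to $O(t^{a+2b}n^h)$ copies. As $\phi$ is not heavy, $a+b\ge2$. If $(a,b)=(2,0)$, then $F$ has an edge between null vertices and $\phi$ uses it, which would make $\phi$ heavy. Hence $a+2b\ge3$, and $G$ has $O(t^3n^h)$ copies of $H$. Take $t$ of order $\sqrt\eps$.
\end{proof}

All our obstructions are joins. Let $T$ be a weighted graph of total weight $W$ in which every vertex misses weight at most $\rho$. Giving each vertex of $K_s$ weight $\rho$, we get
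\begin{equation}\label{eq:join}
d(K_s+T)\ge1-\frac{\rho}{W+s\rho}.
\end{equation}
The next three constructions are weighted versions of constructions in \cite{GJS} and \cite{FW}.

\begin{lemma}\label{lem:three}
The lower bounds in Theorem~\ref{thm:main} hold.
\end{lemma}
\begin{proof}
In each case we define a weighted graph $T$ with null vertices $z_i$ and with vertices $v_i$ of weight $1$, and take $F=K_s+T$. Each $T$ contains a triangle, so $H\to F$.

(i) Let $T$ have edges $v_1v_2,v_2z_1,v_2z_2,z_1z_2$. By \eqref{eq:join} with $(W,\rho)=(2,1)$, we have $d(F)\ge\frac{r-2}{r-1}$. The graph $F-z_1z_2$ is $(r-1)$-colorable. So a heavy homomorphism sends exactly one edge of $H$ to $z_1z_2$, and that edge is critical.

(ii) Let $T$ consist of the triangle $z_1z_2z_3$, the edges $z_iv_i$ for $i\le3$, and the edges $v_1v_2,v_3v_4$. Here $(W,\rho)=(4,3)$, so $d(F)\ge\frac{3r-8}{3r-5}$. Each $F-z_i$ is $(r-1)$-colorable, so no homomorphism $H\to F$ is heavy.

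(iii) Let $T$ consist of the triangle $z_1z_2z_3$, the edges $z_iv_i$, and the path $v_1v_2v_3$. Here $(W,\rho)=(3,2)$, so $d(F)\ge\frac{2r-5}{2r-3}$. Both $F-z_1$ and $F-z_3$ are $(r-1)$-colorable. So a heavy homomorphism sends an edge $xy$ to $z_1z_3$ and all other vertices to $F^+$. Color $H-xy$ by the preimages of $\{z_1,z_3,v_2\}$, of $\{v_1,v_3\}$, and of the $s$ vertices of $K_s$. All common neighbors of $x,y$ are sent to $K_s$, so $xy$ is strongly critical.

In each case $F$ is an $H$-obstruction under the corresponding hypothesis, and Lemma~\ref{lem:blowup} applies.
\end{proof}

We now define $H_{r,k}$ for $r\ge4$ and $k\ge5$. Let $L=K_s+\Gamma_k$, and let $Q$ be the vertex set of this $K_s$. The vertex set of $H_{r,k}$ is $V(L)\times[r-1]$. Join $(u,c)$ to $(u',c')$ whenever $uu'\in E(L)$ and $c\ne c'$. Finally, add one more edge between $x=(0,1)$ and $y=(1,1)$. Since $01$ is an edge of $\Gamma_k$, the first coordinate gives a homomorphism $H_{r,k}\to L$.

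\begin{lemma}\label{lem:rigid}
If $T$ is triangle-free, then every homomorphism $H_{r,k}\to K_s+T$ sends two vertex-disjoint copies of $\Gamma_k$ into $T$. Moreover, $\chi(H_{r,k})=r$ and $xy$ is critical.
\end{lemma}
\begin{proof}
Call the sets $\{u\}\times[r-1]$ {\em rows} and the sets $V(L)\times\{c\}$ {\em columns}. Let $I$ be the preimage of a vertex of $K_s$. It is independent, and it meets every $(r-1)$-clique because $T$ is triangle-free.

For an edge $ab$ of $\Gamma_k$, consider the square grid $(Q\cup\{a,b\})\times[r-1]$. Any two cells of $I$ in this grid share a row or a column, so they all lie in one line of the grid. Each cell of that line belongs to an $(r-1)$-clique of the grid containing no other cell of the line. Hence $I$ meets the grid in exactly one full line.

All these grids share the nonempty set $Q\times[r-1]$. If $I$ avoided this set, it would contain the row of exactly one end of each edge of $\Gamma_k$, which is impossible as $\Gamma_k$ is not bipartite. So $I$ meets this set, and the intersection determines the line in every grid. Thus $I$ is a column, or the row of a vertex of $Q$.

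The $s$ preimages are disjoint, so they are all rows or all columns. Suppose they are columns. Column $1$ contains the edge $xy$, so the two remaining columns are column $1$ and some column $c\neq1$. Then the triangle $x,y,(u,c)$ with $u\in Q$ is sent into $T$, a contradiction. So the preimages are the rows of $Q$, and $V(\Gamma_k)\times[r-1]$ is sent into $T$. A proper $3$-coloring $c$ of $\Gamma_k$ gives a copy $\{(i,c(i))\}$ of $\Gamma_k$ in this set, and permuting the colors cyclically gives a disjoint one.

Taking $T=K_2$ shows that $H_{r,k}$ is not $(r-1)$-colorable. The columns give a proper $(r-1)$-coloring of $H_{r,k}-xy$.
\end{proof}

\begin{lemma}\label{lem:split}
$\lin(H_{r,k})\ge f_r(\kappa_k)$.
\end{lemma}
\begin{proof}
Put $\kappa=\kappa_k$ and $\eta=\frac2{k-3}$. Let $\Lambda=\{4,7,\dots,3k-5\}$ be the set of vertices joined to $0$ by a chord. Set $m_0=1+\eta$, $m_u=\eta$ for $u\in\Lambda$, and $m_i=0$ otherwise. Then $\sum_im_i=3+2\eta=\kappa-k$. Let $a_i=1+m_{i-1}+m_i+m_{i+1}$. Using Lemma~\ref{lem:and}(a) for the second identity, we have
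\[
\sum_ia_i=3\kappa-1,\qquad\sum_{j\in N(i)}a_j=\kappa+m_i,\qquad a_0=|\Lambda|\eta,\qquad a_u=m_0\quad(u\in\Lambda).
\]
Obtain $T$ from $\Gamma_k$ by adding, for each $u\in\Lambda$, a vertex $0_u$ adjacent to $N(0)\setminus\{u\}$. Make $0$ null, give each $0_u$ weight $\eta$, and give each other vertex $i$ weight $a_i$. The neighborhood of $0_u$ has weight $\kappa+m_0-a_u=\kappa$. That of $u\in\Lambda$ has weight $\kappa+m_u-\eta=\kappa$, and that of any other vertex $i$ has weight $\kappa+m_i$. By \eqref{eq:join} with $(W,\rho)=(3\kappa-1,2\kappa-1)$, the join $F=K_s+T$ satisfies $d(F)\ge f_r(\kappa)$.

Sending each $0_u$ to $0$ is a homomorphism $\pi:T\to\Gamma_k$, so $T$ is triangle-free. Suppose there is a homomorphism $\phi:\Gamma_k\to T^+$. By Lemma~\ref{lem:and}(b), $\pi\phi$ is an automorphism, and we may assume it is the identity. Then $\phi(0)=0_u$ for some $u\in\Lambda$, and $\phi(u)=u$. So the edge $0u$ goes to a non-edge, a contradiction.

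We have $H_{r,k}\to L\subseteq F$. By Lemma~\ref{lem:rigid} and the previous paragraph, every homomorphism $H_{r,k}\to F$ sends two distinct vertices to the null vertex $0$. These two vertices are non-adjacent, so the homomorphism is not heavy. Now apply Lemma~\ref{lem:blowup}.
\end{proof}

\section{Obstructions: Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

Fox and Wigderson \cite{FW} obtained linear bounds for cliques by finding, in every copy, an edge that lies in many copies. We follow this strategy, but also allow a vertex that lies in many copies, and we find the edge or vertex by sampling.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\lambda$ be the supremum in the statement. By Lemma~\ref{lem:blowup}, it suffices to prove a linear bound for each $\gamma>\lambda$. Let $G$ have $n$ vertices, minimum degree at least $\gamma n$, and $\eps n^2$ edge-disjoint copies of $H$. All constants below depend only on $H$ and $\gamma$. We may assume that $n$ is large, since for bounded $n$ the given copies already number $\Omega(\eps n^h)$.

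Let $C$ be one of these copies, with its isolated vertices discarded. Sample $x_1,\dots,x_q\in V(G)$ independently and uniformly. Define a weighted graph $F$ on the disjoint union of $V(C)$ and $[q]$. The vertices of $C$ are null and the others have weight $1$. The edges are those of $C$, the pairs $ij$ with $x_ix_j\in E(G)$, and the pairs $vi$ with $v\in V(C)$ and $vx_i\in E(G)$.

By the Chernoff bound and a union bound, $d(F)>\lambda$ with probability at least $1-(q+h)e^{-\Omega(q)}\ge\frac12$, for a large constant $q$. As $H\to F$, in this event there is a heavy homomorphism. So some fixed map $\phi:V(H)\to V(C)\cup[q]$ is a heavy homomorphism with probability at least $p=\frac12(q+h)^{-h}$. Let $Z=\phi^{-1}(V(C))$.

Now sample $h$ independent candidates $x_{i,v}$, $v\in V(H)$, for each $x_i$. By Jensen's inequality, applied once to each $i\in[q]$, with probability at least $p^{h^q}$ all $h^q$ choices of candidates make $\phi$ a homomorphism. When this happens, the map that agrees with $\phi$ on $Z$ and sends each $v\notin Z$ to $x_{\phi(v),v}$ is a homomorphism $H\to G$. The images of the vertices outside $Z$ are independent and uniform, and the map is injective with probability at least $1-h^2/n$. Hence $\Omega(n^{h-|Z|})$ copies of $H$ agree with $\phi$ on $Z$.

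If $Z=\emptyset$ for some $C$, we are done. Otherwise each $C$ has an edge lying in $\Omega(n^{h-2})$ copies of $H$, or a vertex lying in $\Omega(n^{h-1})$ copies. An edge belongs to at most one $C$, and a vertex to at most $n$ of them. So there are at least $\eps n^2/2$ such edges or at least $\eps n/2$ such vertices. In both cases $G$ has $\Omega(\eps n^h)$ copies of $H$.
\end{proof}

If $d(F)>\frac{r-2}{r-1}$ then $K_r\subseteq F^+$, so $F$ is not an $H$-obstruction. Together with Lemma~\ref{lem:three}, this gives Theorem~\ref{thm:main}(i).

\section{Strongly critical edges: Proof of Theorem~\ref{thm:main}(ii)}\label{sec:strong}

A {\em pentagon} is a closed walk of length $5$. A graph has no pentagon if and only if it is $\{C_3,C_5\}$-free. A pentagon is {\em heavy} if three consecutive vertices on it are positive. The following theorem extends Theorem~\ref{thm:known}(b) to joins with cliques.

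\begin{theorem}\label{thm:structure}
Let $s\ge0$ and let $F$ be a weighted graph with $d(F)>1-\frac3{3s+4}$. Suppose that $N(Q)$ contains no heavy pentagon for any positive $s$-clique $Q$. Then $F\to K_{s+2}\subseteq F^+$ or $F\to K_s+C_7\subseteq F^+$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), assuming Theorem~\ref{thm:structure}]
Take a coloring of $H-xy$ which shows that $xy$ is strongly critical. The vertices $x,y$ have the same color, say $1$. Some other color, say $2$, appears on none of their common neighbors.

Suppose that $F$ is an $H$-obstruction with $d(F)>\frac{3r-8}{3r-5}=1-\frac3{3s+4}$. Since $F\not\to F^+$, Theorem~\ref{thm:structure} gives a positive $s$-clique $Q$ and a pentagon $a,p,q,p',b$ in $N(Q)$ with $p,q,p'$ positive. Send $x$ to $a$, $y$ to $b$, and the rest of color $1$ to $q$. Send the neighbors of $x$ of color $2$ to $p$, and the rest of color $2$ to $p'$. Send the other $s$ colors to the vertices of $Q$. This is a heavy homomorphism, a contradiction. The result follows from Theorem~\ref{thm:formula} and Lemma~\ref{lem:three}.
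\end{proof}

To prove Theorem~\ref{thm:structure}, we first pass from heavy pentagons to all pentagons.

\begin{lemma}\label{lem:pentagon}
If a weighted graph $T$ with $d(T)>\frac14$ has a pentagon, then it has a heavy pentagon.
\end{lemma}
\begin{proof}
Suppose not. Write $u\approx v$ if $u$ and $v$ have a positive common neighbor. In any list of four vertices, some two are related by $\approx$. Adjacent vertices $u,v$ are not related: a positive common neighbor $p$ and a positive neighbor $q$ of $p$ would give the heavy pentagon $u,p,q,p,v$.

Choose a pentagon $a_1,\dots,a_5$ for which $P=\{i:a_i\text{ is positive}\}$ is largest, with indices modulo $5$. Then $a_{i-1}\approx a_{i+1}$ implies $i\in P$. Considering the four vertices other than $a_j$, we see that $P$ meets $\{j,j+2,j+3\}$ for every $j$. So $P$ is not contained in any set $\{j-1,j+1\}$, and therefore it has two consecutive elements, say $1$ and $2$. Then $3,5\notin P$, so no two of $a_1,a_2,a_4$ are related.

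Let $p$ be a positive neighbor of $a_4$. It is not related to $a_4$, so by symmetry we may assume that $p$ and $a_1$ have a positive common neighbor $q$. Then $a_4,p,q,a_1,a_5$ is a heavy pentagon.
\end{proof}

For the rest of this section, $F$ is as in Theorem~\ref{thm:structure} and $V=V(F)$. Scale the weights so that $w(V)=3s+4$. Then every vertex misses weight less than $3$. If $Q$ is a positive $s$-clique, then $w(N(Q))\ge4$, so every vertex of $F$ is adjacent to more than a quarter of the weight of $N(Q)$. By Lemma~\ref{lem:pentagon},
\begin{equation}\label{eq:link}
N(Q)\text{ contains no triangle and no pentagon, for every positive $s$-clique }Q.
\end{equation}
Theorem~\ref{thm:structure} follows from the next two propositions.

\begin{proposition}\label{prop:bip}
If $N(Q)$ is bipartite for every positive $s$-clique $Q$, then $F\to K_{s+2}\subseteq F^+$.
\end{proposition}
\begin{proof}
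We have $K_{s+2}\subseteq F^+$ because $w(V)>3(s+1)$. The case $s=0$ is now trivial, so let $s\ge1$. By Theorem~\ref{thm:known}(c), $F^+$ has a proper $(s+2)$-coloring. We fix one and extend it to $F$.

A set $X$ of positive vertices is connected if $w(X)\ge6$, since any two of its vertices then have a common neighbor in $X$. It is also connected if $w(X)\ge4$ and $X$ is triangle-free. Indeed, otherwise the ends of two edges in different components would have four disjoint neighborhoods in $X$, each of weight above $w(X)/4$. In particular, for a positive $s$-clique $Q$, the graph $N(Q)^+$ is connected. Its unique bipartition is given by the two colors not used on $Q$.

We claim that if $a\in V$ and $P\subseteq N(a)$ is a positive clique of size $j\le s$, then exactly $s+1-j$ colors appear on $X=N(P\cup\{a\})^+$. Note that $w(X)>3(s-j)+1$. We use downward induction on $j$. For $j=s$, the vertex $a$ lies in the bipartite graph $N(P)$, so the nonempty set $X$ lies on one side of $N(P)^+$.

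Let $j<s$. If $j\le s-2$ then $w(X)>7$. If $j=s-1$ then $w(X)>4$, and $X$ is triangle-free, since a triangle $zz'z''$ in $X$ would give a triangle $az'z''$ in $N(P\cup\{z\})$. In both cases $X$ is connected. By induction, each $z\in X$ together with its neighbors in $X$ uses a set of exactly $s+1-j$ colors. Adjacent vertices of $X$ lie in a common $(s+1-j)$-clique in $X$, so they have the same set of colors. The claim follows by connectivity.

By the case $j=0$, for each $a\in V$ exactly one color $c(a)$ is absent from $N(a)^+$. Suppose that $c(a)=c(b)$ for an edge $ab$. As $w(N(\{a,b\}))>3s-2$, there is a positive $s$-clique $Q$ with $a,b\in N(Q)$. The color $c(a)$ is not used on $Q$, so it is the color of one side of $N(Q)^+$. Both $a$ and $b$ have neighbors on the other side. As $N(Q)^+$ is connected, this gives an odd closed walk in $N(Q)$, a contradiction. So $c$ is a proper coloring of $F$.
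\end{proof}

\begin{proposition}\label{prop:nonbip}
If $N(Q_0)$ is not bipartite for some positive $s$-clique $Q_0$, then $F\to K_s+C_7\subseteq F^+$.
\end{proposition}
\begin{proof}
Let $Q$ be any positive $s$-clique for which $N(Q)$ is not bipartite. By \eqref{eq:link} and Theorem~\ref{thm:known}(b), $N(Q)$ has a partition into sets $X_i$, $i\in\mathbb Z_7$, with edges only between consecutive sets. All seven sets are nonempty. Say that $v\in V$ has {\em type $i$} if its neighbors in $N(Q)$ lie in $X_{i-1}\cup X_{i+1}$. The vertices of $X_i$ have type $i$. The first item below is a count from \cite[Section 5]{GJS}.

\begin{claim}\label{cl:types}
The following hold.
\begin{enumerate}
\item[(a)] Two vertices of the same type have a common neighbor in $N(Q)^+$. Vertices of types $i$ and $i+2$ have a common neighbor in $X_{i+1}^+$. In particular, a vertex of type $i$ has neighbors in both $X_{i-1}^+$ and $X_{i+1}^+$.
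\item[(b)] If $v_i\in X_i$ for all $i\in\mathbb Z_7$, then the weights missed by the $v_i$ outside $N(Q)$ sum to less than $21-5w(N(Q))\le1$.
\end{enumerate}
\end{claim}
\begin{proof}
Each set $X_j\cup X_{j+2}$ carries more than a quarter of the weight of $N(Q)$, since $X_{j+1}\ne\emptyset$. Taking $j=i-2$ and $j=i+2$, we see that $X_{i-1}\cup X_{i+1}\cup X_{i+3}$ carries less than half. In (a), the neighborhoods of both vertices in $N(Q)$ lie in this set, so they share a positive vertex. For (b), the weights missed by the $v_i$ sum to less than $21$, and each vertex of $N(Q)$ is missed by at least five of them.
\end{proof}

From now on, types and the sets $X_i$ refer to $Q_0$. By Claim~\ref{cl:types}(a), there is a positive path through $X_1,\dots,X_6$, and its ends have a common neighbor in $X_0^+$. This gives a positive $7$-cycle $C$, so $K_s+C_7\subseteq F^+$. If $s=0$ then $N(Q_0)=V$ and we are done. So let $s\ge1$.

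Put $U=N(V(C))^+$, and note that $Q_0\subseteq U$. By Claim~\ref{cl:types}(b),
\begin{equation}\label{eq:U}
w(U)>3s+4-w(N(Q_0))-\bigl(21-5w(N(Q_0))\bigr)\ge3s-1.
\end{equation}
The set $U$ is $K_{s+1}$-free, since such a clique together with an edge of $C$ would contradict \eqref{eq:link}. Let $R$ be the union of the sets $N(Q)$ over all $s$-cliques $Q\subseteq U$. Then $N(Q_0)\subseteq R$ and $R\cap U=\emptyset$. The following two claims show that $F\to K_s+C_7$.

\begin{claim}
$R\to C_7$.
\end{claim}
\begin{proof}
Let $m(v)=w(U\setminus N(v))$ and $m(S)=\sum_{v\in S}m(v)$. If $m(S)\le2$, then $w(U\cap N(S))>3(s-1)$ by \eqref{eq:U}, so $S\subseteq N(Q)$ for some $s$-clique $Q\subseteq U$.

Every such $N(Q)$ contains $C$ and avoids $U$, so Claim~\ref{cl:types}(b) applies to it and bounds $m$. This gives $m(v)<1$ for all $v\in R$. Hence the ends of any edge $uv$ in $R$ lie in a common $N(Q)$. They lie in different parts of its partition, so in fact $m(u)+m(v)<1$. Likewise, $m(S)<1$ if the vertices of $S$ lie in distinct sets $X_i$. By \eqref{eq:link}, it follows that $R$ contains no triangle, and no pentagon with three consecutive vertices in distinct sets $X_i$.

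Suppose that $v\in R$ has neighbors $p\in X_i$ and $p'\in X_j$ with $j-i\in\{1,3\}$. By Claim~\ref{cl:types}(a), $p$ has a neighbor $z\in X_{j-2}$, and $z,p'$ have a common neighbor $z'\in X_{j-1}$. Then $v,p,z,z',p'$ is a pentagon of the forbidden kind. So any two distinct sets $X_i$ containing neighbors of $v$ have indices differing by $\pm2$. Hence $v$ has a type.

Let $uv$ be an edge in $R$ whose ends have types $i$ and $j$. If $j-i\in\{0,\pm2\}$, then Claim~\ref{cl:types}(a) gives a triangle in $R$. If $j-i=\pm3$, say $j=i+4$, then it gives a walk from $u$ to $v$ through $X_{i+1},X_{i+2},X_{i+3}$, and hence a forbidden pentagon. So $j-i=\pm1$, and the types define a homomorphism to $C_7$.
\end{proof}

\begin{claim}
$V\setminus R$ is $s$-colorable.
\end{claim}
\begin{proof}
We have $w(V\setminus R)>3s-1$ by \eqref{eq:U}. So it suffices to show that $V\setminus R$ is $K_{s+1}$-free; this is trivial for $s=1$, and follows from Theorem~\ref{thm:known}(a) for $s\ge2$. Suppose not, and take an $(s+1)$-clique $P\subseteq V\setminus R$ with $j=|P\setminus U|$ smallest. By the definition of $R$, we have $j\ge2$.

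The set $X=U\cap N(P\cap U)$ has weight above $3s-1-3(s+1-j)=3j-4$. By minimality, every vertex of $X$ misses at least two vertices of $P\setminus U$. Hence $2(3j-4)<3j$, so $j=2$. Now the two vertices $a,b$ of $P\setminus U$ both miss all of $X$, and $w(X)>2$. Therefore
\[
w(N(\{a,b\}))>3s+4-(6-2)=3s.
\]
So $a$ and $b$ are joined to a positive $(s+1)$-clique, contradicting \eqref{eq:link}.
\end{proof}
This proves the proposition, and with it Theorem~\ref{thm:structure}.
\end{proof}

\section{Critical edges: Proofs of Theorems~\ref{thm:main}(iii) and~\ref{thm:infinite}}\label{sec:critical}

We first reduce to triangle-free graphs. The opening step is a weighted form of the key lemma in \cite{FW}.

\begin{lemma}\label{lem:reduce}
Let $H$ have a critical edge, let $\kappa\ge1$, and let $F$ be an $H$-obstruction with $d(F)>f_r(\kappa)$. Then there is a triangle-free weighted graph $T$ such that
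\[
d(T)>\frac{\kappa}{3\kappa-1},\qquad H\to K_s+T,\qquad H\not\to K_s+T^+.
\]
In particular, $T\not\to T^+$.
\end{lemma}
\begin{proof}
Scale the total weight to $2s+3$. As $d(F)>\frac{2r-5}{2r-3}$, every vertex misses weight less than $2$. Suppose that $F$ has an $r$-clique, and take one, $P$, with the smallest number $j$ of null vertices. Then $w(N(P^+))\ge2s+3-2(r-j)=2j-3$. If $j\ge3$, then by minimality each vertex of $N(P^+)^+$ misses at least two null vertices of $P$. This gives $2(2j-3)<2j$, which is false. So there are $a,b\in P$ such that $P'=P\setminus\{a,b\}$ is positive.

The $s+1$ vertices of $P'$ have a positive common neighbor $c$. Let $xy$ be a critical edge and take an $(r-1)$-coloring of $H-xy$; it gives $x$ and $y$ the same color. Send $x$ to $a$, $y$ to $b$, the rest of their color class to $c$, and the other classes to the vertices of $P'$. This homomorphism is heavy, a contradiction. Hence $F$ is $K_r$-free.

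By Theorem~\ref{thm:known}(d), $V(F)$ splits into independent sets $I_1,\dots,I_s$ and a triangle-free set $R$. There is a positive $(s+2)$-clique, and it must meet every $I_i$. So there is a positive $s$-clique $Q$ with one vertex in each $I_i$, and $N(Q)\subseteq R$. Let $T$ be $F[R]$, with all weights outside $N(Q)$ changed to zero. Then $F\to K_s+T$ and $K_s+T^+\subseteq F^+$, which gives the assertions about $H$.

Finally, rescale $F$ to total weight $s(2\kappa-1)+3\kappa-1$. Every vertex now misses weight less than $2\kappa-1$. So $w(N(Q))\ge3\kappa-1$, and $d(T)>1-\frac{2\kappa-1}{3\kappa-1}=\frac\kappa{3\kappa-1}$.
\end{proof}

The next lemma shows that the weighted graph $T$ in Lemma~\ref{lem:split} is extremal. Put $\kappa_4=10$.

\begin{lemma}\label{lem:transversal}
Let $T$ be a weighted graph with $d(T)>\frac13$ and with a vertex-surjective homomorphism $\pi:T\to\Gamma_k$. If $T^+$ contains no copy of $\Gamma_k$, then $k\ge4$ and $d(T)\le\frac{\kappa_k}{3\kappa_k-1}$.
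\end{lemma}
\begin{proof}
As $T^+$ has an edge, $k\ge2$. Write $d(T)=\frac\kappa{3\kappa-1}$ and scale the total weight to $3\kappa-1$. Let $V_i=\pi^{-1}(i)^+$ and $m_i=\sum_{j\in N(i)}w(V_j)-\kappa$. Since $\pi$ is surjective, $m_i\ge0$. By Lemma~\ref{lem:and}(a),
\begin{equation}\label{eq:size}
w(V_i)=1+m_{i-1}+m_i+m_{i+1}.
\end{equation}
Write $m(B)=\sum_{i\in B}m_i$ and $M=\sum_im_i$. Summing \eqref{eq:size} gives $M=\kappa-k$. It therefore suffices to prove that $k\ge4$ and
\begin{equation}\label{eq:goal}
M\ge\min\{3+2\eta,\,4+\eta\},\qquad\text{where }\eta=\frac2{k-3}.
\end{equation}
Indeed, the minimum equals $6$ for $k=4$, and $3+2\eta$ for $k\ge5$.

Define a graph $D$ on $T^+$ by joining $u$ and $v$ if $\pi(u)\pi(v)\in E(\Gamma_k)$ but $uv\notin E(T)$. The $D$-neighborhood of a vertex of $V_i$ has weight at most $m_i$. By assumption, the sets $V_i$ have no independent transversal in $D$. Let $S$ be a minimal set of indices for which they have none. For $J\subseteq S$, let $\Lambda(J)$ be the set of elements of $S$ joined by a chord to at least one element of $J$.

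\begin{claim}\label{cl:forest}
For every nonempty $B\subseteq S$ there are a nonempty $J\subseteq B$ and a forest of chords on $J$, with degrees $\deg(i)$, such that
\begin{equation}\label{eq:forest}
|J|\le\sum_{i\in J}(\deg(i)-1)m_i+m(\Lambda(J)\setminus B).
\end{equation}
\end{claim}
\begin{proof}
Take an independent transversal $Y$ of the sets $V_i$, $i\in S\setminus B$. Remove the $D$-neighbors of all vertices of $Y$ from the sets $V_i$, $i\in B$. What remains has no independent transversal, so Lemma~\ref{lem:haxell} gives $J\subseteq B$ and a tree $\tau\subseteq\Gamma_k$ on $J$. Every vertex of $\bigcup_{i\in J}V_i$ is $D$-adjacent to a vertex of $Y$ or to an end of one of the edges given by the lemma. Let $B'$ be the set of elements of $S\setminus B$ with a $\Gamma_k$-neighbor in $J$. By \eqref{eq:size},
\[
|J|+m(J)+\sum_{i\in J}(m_{i-1}+m_{i+1})\le\sum_{ij\in E(\tau)}(m_i+m_j)+m(B').
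\]
The last sum on the left contains $m_i+m_{i+1}$ for each pair $\{i,i+1\}\subseteq J$. It also contains $m_j$ for each $j\notin J$ with $j-1\in J$ or $j+1\in J$. So it is at least the contribution to the right side of the non-chord edges of $\tau$ and of $B'\setminus\Lambda(J)$. Removing these terms gives \eqref{eq:forest} for the forest formed by the chords of $\tau$.
\end{proof}

Applying the claim to singletons gives
\begin{equation}\label{eq:single}
m(\Lambda(i))\ge1+m_i\qquad\text{for all }i\in S.
\end{equation}
Next apply it to $S$, where the last term of \eqref{eq:forest} vanishes. Some degree must be at least $2$, so $k\ge4$. A forest on $J$ with at least one edge satisfies $\sum_{\deg(i)\ge2}(\deg(i)-1)\le|J|-2$. Hence
\[
\sum_{\deg(i)\ge2}(\deg(i)-1)(m_i-1)\ge2.
\]
Since $\deg(i)-1\le k-3$, the set $B=\{i\in S:m_i>1\}$ is nonempty and satisfies
\begin{equation}\label{eq:B}
m(B)\ge|B|+\eta.
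\end{equation}

If $|B|\ge4$, then \eqref{eq:goal} follows from \eqref{eq:B}. If some $i\in B$ has no chord to $B$, then $M\ge m(B)+1+m_i$ by \eqref{eq:single}. This is at least $3+2\eta$ when $|B|=1$, and at least $4+\eta$ otherwise. As $\Gamma_k$ is triangle-free, two cases remain.

\paragraph{Case 1:} {\em $B=\{i,j\}$ is a chord.} The sets $\Lambda(i)$ and $\Lambda(j)$ are disjoint. So $M\ge2+m_i+m_j\ge4+\eta$ by \eqref{eq:single} and \eqref{eq:B}.

\paragraph{Case 2:} {\em $B=\{i,j,\ell\}$, where $ij$ and $j\ell$ are chords.} Apply Claim~\ref{cl:forest} to $B$. The last term of \eqref{eq:forest} is at most $M-m(B)$. If the forest is not the whole path $ij\ell$, then all its degrees are at most $1$, and
\[
M-m(B)\ge|J|+\sum_{\deg(t)=0}m_t\ge2.
\]
So $M\ge5+\eta$. If the forest is the whole path, then $3\le m_j+M-m(B)$, and so $M\ge3+m_i+m_\ell>5$. This proves \eqref{eq:goal} for $k\ge5$, where $\eta\le1$. For $k=4$ we have $\Lambda(j)=\{i,\ell\}$, so $m_i+m_\ell\ge1+m_j$ by \eqref{eq:single}. Together with $m(B)\ge5$, this gives $m_i+m_\ell\ge3$, and hence $M\ge6$.
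\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The lower bound is in Lemma~\ref{lem:three}. For the upper bounds we use Theorem~\ref{thm:formula}.

Suppose there is an $H$-obstruction $F$ with $d(F)>f_r(10)$. Lemma~\ref{lem:reduce} gives a triangle-free $T$ with $d(T)>\frac{10}{29}$ and $T\not\to T^+$. By Theorem~\ref{thm:known}(e) and Lemma~\ref{lem:vega}, $T$ has a vertex-surjective homomorphism to some $\Gamma_k$. Since $\kappa_k\ge10$ for all $k\ge4$, Lemma~\ref{lem:transversal} gives $\Gamma_k\subseteq T^+$. So $T\to T^+$, a contradiction.

Now suppose that $\lin(H)>\frac{2r-5}{2r-3}$. Then some obstruction has $d(F)>f_r(\kappa)$ for a large $\kappa$. Lemma~\ref{lem:reduce} gives a triangle-free $T$ with $d(T)>\frac13$, $H\to K_s+T$ and $H\not\to K_s+T^+$. It remains to show that $H\not\to K_s+C_5$, and for this it suffices to find a positive $5$-cycle in $T$.

As $T\not\to T^+$, the graph $T$ is not bipartite. Every vertex has at most two neighbors on a shortest odd cycle, so this cycle has length at most $2/d(T)<6$. Thus it is a $5$-cycle. If $a,b,c$ are consecutive on it, then $N(b)$ is disjoint from $N(a)\cup N(c)$. As $d(T)>\frac13$, the vertices $a$ and $c$ have a positive common neighbor, which can replace $b$. Doing this at each of the five positions in turn gives a positive $5$-cycle.
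\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Lemmas~\ref{lem:rigid} and~\ref{lem:split} and Theorem~\ref{thm:formula}, it remains to rule out an $H_{r,k}$-obstruction $F$ with $d(F)>f_r(\kappa_k)$. Given one, take $T$ from Lemma~\ref{lem:reduce}, so that $d(T)>\frac{\kappa_k}{3\kappa_k-1}$. By Theorem~\ref{thm:known}(e), $T$ has a vertex-surjective homomorphism to an Andr\'asfai or Vega graph $A$. By Lemma~\ref{lem:rigid} we have $\Gamma_k\to T\to A$, so $v(A)\ge3k-1$ by Lemma~\ref{lem:and}(b).

Since $3k-2\ge k+5\ge\kappa_k$, Lemma~\ref{lem:vega} shows that $A$ is not a Vega graph. So $A=\Gamma_j$ for some $j\ge k$. As $\kappa_j\ge\kappa_k$, Lemma~\ref{lem:transversal} gives $\Gamma_j\subseteq T^+$. Hence $T\to T^+$, a contradiction.
\end{proof}

\section{Concluding remarks and open questions}

Theorem~\ref{thm:main} gives $\lin(H)$ explicitly, except for the graphs in (iii) that are homomorphic to $K_{r-3}+T$ for some triangle-free $T$ but not for $T=C_5$. Our proof shows that only Andr\'asfai and Vega graphs $T$ matter here. For these remaining graphs we have optimal bounds and the formula of Theorem~\ref{thm:formula}, but no closed form in general.

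The formula does allow one to compute $\lin(H)$ to any accuracy $\alpha>0$ by a finite search. Given an obstruction, keep a homomorphic image of $H$ as null vertices, and add $O(\alpha^{-2}\log(h/\alpha))$ vertices of weight $1$, sampled according to the weights. The result is again an obstruction, and with positive probability $d$ drops by at most $\alpha$. Is the supremum in Theorem~\ref{thm:formula} always attained? By linear programming, this would imply that $\lin(H)$ is always rational.

Finally, is $\frac{2r-5}{2r-3}$ the only accumulation point of the linear removal thresholds of $r$-chromatic graphs, for $r\ge4$?

\end{document}
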